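\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amscd,amsthm,amssymb,mathrsfs,times,enumitem}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{noitemsep,topsep=1pt}

\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\Gmp}[1]{\mathbb G_m^{\wedge #1}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lret}{L_{r\acute et}}
\newcommand{\Lmot}{L_{mot}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\tE}{\tilde{\mathscr E}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator*{\colim}{colim}

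\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\begin{document}
\title{{\bf $\Gm$-stabilization, Galois descent\\ and real-\'etale homotopy theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that inverting $\Gm$ alone on simply connected motivic spaces over a perfect field produces the fiber product of stable motivic homotopy theory and unstable semialgebraic topology. In particular, over a nonreal field the simplicial circle need not be inverted. We deduce that a Bousfield--Kuhn functor for $\eta$ exists exactly over the nonreal fields.
We also prove an unstable form of Morel's plus--minus decomposition. Away from $2$, it expresses the $\eta$-inverted homotopy sheaves of any simply connected, birationally contractible motivic space over $\Q$ or $\R$ in terms of its real and complex realizations.
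\end{abstract}

\begin{footnotesize}
\setcounter{tocdepth}{1}
\tableofcontents
\end{footnotesize}

\section{Introduction}
Motivic homotopy theory has two circles, $S^1$ and $\Gm$, and the stable category $\SH(k)$ is obtained by inverting both. The usual route inverts $S^1$ first. The passage from $S^1$-spectra to $\SH(k)$ is studied in \cite{BY}, and suspension by $\P^1\simeq S^1\wedge\Gm$ is governed by the Freudenthal theorem of Asok--Bachmann--Hopkins \cite{ABH}. One can also ask what happens when only $\Gm$ is inverted. This cannot always give a stable theory, because the real realization of $\Gm$ is $S^0$.

Orderings also obstruct descent. Morel observed that $\SH(k)[1/2]$ is the product of a ``plus part'', which satisfies descent along $k[\sqrt{-1}]/k$, and a ``minus part'', on which the Hopf map $\eta$ is invertible; see \cite[\S16.2]{CD} and \cite{ALP}. Bachmann \cite{Bac} identified the minus part with $\Z[1/2]$-local sheaves of spectra on the real spectrum $Rk$. Elmanto--Shah \cite{ES}, following Scheiderer \cite{Sch}, glued the stable \'etale and real-\'etale theories. Morel's idempotents do not act on motivic spaces, and formally real fields need separate treatment in the unstable localization theory of Asok--Fasel--Hopkins \cite{AFH}.

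The starting point of this paper is the work of Asok, Bachmann, Elmanto and Hopkins \cite{ABEH}. They identify real-\'etale motivic spaces with sheaves on $Rk$. They also compute the localization $\Lret$ of a connected space as the telescope of the map $\rho:S^0\to\Gm$ classifying $-1$. We prove that this localization is the \emph{only} obstruction in both problems above.

Write $\Spc(k)_{\ge n}$ for the $\infty$-category of pointed $(n-1)$-connected motivic spaces. Write $\Sp_\Gm(k)_{\ge n}$ for the $\infty$-category of sequences $X_0,X_1,\dots$ of such spaces with equivalences $X_q\simeq\Omega_\Gm X_{q+1}$. Let $\Res X$ be the Weil restriction of the base change of $X$ to $k[t]/(t^2+1)$, with its action of $C_2$. The \emph{birationally contractible} spaces (Definition~\ref{def:bir}) include smooth rational varieties and classifying spaces of split reductive groups.

\begin{theorem}[See Theorems \ref{thm:nonreal}, \ref{thm:stab}, \ref{thm:fracture} and \ref{thm:BK}.]\label{thm:intro}
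Let $k$ be a perfect field.
\begin{enumerate}
\item Stabilization and real-\'etale localization induce an equivalence
\[
\Sp_\Gm(k)_{\ge2}\simeq \SH(k)_{\ge2}\times_{\Sp(Rk)_{\ge2}}\Shv(Rk)_{\ge2}.
\]
If $k$ is nonreal, then $\Sp_\Gm(k)_{\ge1}\simeq\SH(k)_{\ge1}$.
\item Suppose $k$ has characteristic $0$. Let $X\in\Spc(k)_{\ge2}$ be birationally contractible and put $Y=X[1/2]$. Then the following square is cartesian:
\[
\begin{CD}
Y @>>> (\Res Y)^{hC_2}\\
@VVV @VVV\\
\Lret Y @>>> (\Lret\Res Y)^{hC_2}.
\end{CD}
\]
\item There exists a functor $\Phi:\Spc(k)_{\ge2}\to\SH(k)[\eta^{-1}]$ with a natural equivalence $\Phi\Omega^\infty E\simeq E[\eta^{-1}]$, for $E\in\SH(k)_{\ge2}$, if and only if $k$ is nonreal.
\end{enumerate}
\end{theorem}

Thus over a nonreal field a connected infinite $\Gm$-loop space is canonically an infinite $\P^1$-loop space. No group structure or transfers have to be supplied.

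Over $\R$ or $\Q$, the bottom row in (2) is the map of ordinary spaces $X(\R)[1/2]\to X(\C)[1/2]^{hC_2}$. The homotopy groups of its fiber compute the $\eta$-inverted homotopy sheaves of $X$ away from $2$, in every degree (Theorem~\ref{thm:eta}). For example, for the split group $E_8$ and any field $K$ of characteristic $0$, we obtain
\[
\upi_n^{\A^1}(BE_8)[\tfrac12,\eta^{-1}](K)\cong W(K)[\tfrac12]\otimes\pi_n(E_8/\mathrm{HSpin}(16))\qquad(n\ge2),
\]
where the space on the right is the compact symmetric space.

\begin{rem}[Analogs and hypotheses]
The $C_2$-equivariant model for (1) is suspension by the sign sphere. It stabilizes the underlying space and leaves the fixed points unchanged; compare \cite{Lew}. The model for (3) is the telescopic functor of Bousfield and Kuhn \cite{Bou,Kuh}. The target of $\Phi$ is the category studied by Bachmann--Hopkins \cite{BHop}.

Unlike \cite{ABEH}, we work only over fields, since we use Morel's structure theory. We do not treat non-trivial fundamental groups over formally real fields, and part (2) says nothing at the prime $2$. Birational contractibility cannot be dropped from (2); see Remark~\ref{rem:bir}.
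\end{rem}

\subsection*{Proof structure}
Two relations in Milnor--Witt K-theory drive the arguments.
\begin{enumerate}
\item The relation $[t][t]=[-1][t]$ says that the diagonal of $\Gm$ is $\rho$. On the $n$-th Goodwillie layer of the identity, suspension by $\Gm$ acts through the $n$-fold diagonal. Hence all layers but the first become $\rho$-periodic after $\Gm$-stabilization. This adapts the standard argument by which $S^1$-stabilization kills the higher layers \cite{Goo}.
\item The relation $\eta\rho=h-2$, where $h$ is a transfer from $k[\sqrt{-1}]$, makes $\rho$ invertible in positive weight once we invert $2$ and collapse $\Spec k[\sqrt{-1}]$. Collapsing is left exact on Nisnevich sheaves, and it does not change a space that is contractible over $k[\sqrt{-1}]$. We apply this to the fiber of $Y\to(\Res Y)^{hC_2}$.
\end{enumerate}
In both cases \cite{ABEH} converts $\rho$-periodicity into real-\'etale descent.

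\subsection*{Organization}
In \S\ref{sec:prelim} we state the results we rely on. Part (1) of Theorem~\ref{thm:intro} is proved in \S\ref{sec:stab}, and part (2) in \S\ref{sec:descent}. The applications to $\eta$-periodic homotopy, including part (3), are in \S\ref{sec:eta}.

\section{Recollections on motivic spaces}\label{sec:prelim}
Throughout, $k$ is a perfect field. A \emph{sheaf} is a Nisnevich sheaf of spaces on $\Sm_k$, and $\upi_n$ denotes Nisnevich homotopy sheaves. Equivalences of sheaves are detected on stalks, and the topos is Postnikov complete. The subscript $\ge n$ on a stable category refers to the homotopy $t$-structure. On $\Shv(Rk)$ it refers to pointed $(n-1)$-connected objects. We write $\Sp(Rk)$ for sheaves of spectra on $Rk$.

The functor $\Lmot$ preserves finite products. Motivic spaces are closed under filtered colimits, and $\Omega_\Gm$ commutes with these.

\begin{theorem}[Morel {\cite[Chapters 3, 5, 6 and 7]{Mor}}]\label{thm:morel}\leavevmode
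\begin{enumerate}
\item $\Lmot$ preserves $n$-connected sheaves.
\item A pointed connected sheaf is a motivic space if and only if $\upi_1$ is strongly $\A^1$-invariant and the higher $\upi_n$ are strictly $\A^1$-invariant. For abelian sheaves the two notions agree.
\item If $X\in\Spc(k)_{\ge1}$, then $\Omega_\Gm X$ is connected and $\upi_n\Omega_\Gm X$ is the contraction $(\upi_nX)_{-1}$. Contraction is exact on strictly $\A^1$-invariant sheaves.
\item $\Lmot$ preserves a fiber sequence $F\to E\to B$ of pointed sheaves if $E$ and $B$ are connected and $\upi_1B$ is strongly $\A^1$-invariant (see also \cite[Theorem 2.3.3]{AWW}).
\item For $a\ge0$ we have $[S^n\wedge\Gmp a,S^n\wedge\Gmp b]_*=K^{MW}_{b-a}(k)$, provided that $n\ge2$ and $b\ge1$, or that $(n,b)=(1,2)$.
\end{enumerate}
\end{theorem}

In (5), $\rho$ corresponds to $[-1]$, and the transposition of two factors $\Gm$ corresponds to $\epsilon=-\langle-1\rangle$. With $h=2+\eta\rho=1+\langle-1\rangle$ we have $\eta h=\rho h=0$ and $\epsilon\eta=\eta$.

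\begin{theorem}[{\cite[Theorems 1.1 and 7.14, Lemma 4.12, proof of Proposition 5.9]{ABEH}}, \cite{Bac}]\label{thm:abeh}\leavevmode
\begin{enumerate}
\item Real-\'etale motivic spaces form a category equivalent to $\Shv(Rk)$, closed in $\Spc(k)$ under limits and filtered colimits. Their Nisnevich and real-\'etale homotopy sheaves agree. For a pointed real-\'etale motivic space $Y$, the map $\rho^*:\Omega_\Gm Y\to Y$ is an equivalence.
\item For $X\in\Spc(k)_{\ge1}$ we have $\Lret X\simeq X[\rho^{-1}]:=\colim_q\Gmp q\wedge X$.
\item Over $\R$, the functor $\Lret$ is real realization.
\item $\SH(k)[\rho^{-1}]\simeq\Sp(Rk)$, compatibly with $\Omega^\infty$ and with the equivalence in (1).
\end{enumerate}
\end{theorem}

We record three consequences.

\begin{lem}\label{lem:diag}
The diagonal $\Delta:\Gm\to\Gmp2$ is homotopic to $\rho\wedge\id$ after one simplicial suspension. If $k$ is nonreal, then $\Sigma(\Delta^{\wedge N})$ is null for some $N$.
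\end{lem}
\begin{proof}
The two suspensions are elements of $(\underline K_2^{MW})_{-1}(k)\subset K_2^{MW}(k(t))$, namely $[t][t]$ and $[-1][t]$. These are equal by \cite[Lemma 3.7]{Mor}. Replacing one factor at a time gives $\Sigma(\Delta^{\wedge N})\simeq\Sigma((\rho\wedge\id)^{\wedge N})$. If $k$ is nonreal, then $S^1[\rho^{-1}]\simeq *$ by Theorem~\ref{thm:abeh}. By compactness of $S^1$, the map $\Sigma(\rho^{\wedge N})$ is null for some $N$.
\end{proof}

\begin{lem}\label{lem:loops}
If $E$ is a Nisnevich sheaf of spectra with $\upi_nE=0$ for $n\le0$, then $\Lmot\Omega^\infty E\simeq\Omega^\infty\Lmot E$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:morel}(4), the spaces $\Lmot\Omega^\infty\Sigma^jE$ form an $\Omega$-spectrum $E'$, which is $\A^1$-invariant. The map $E\to E'$ is a motivic equivalence because $E\simeq\colim_j\Sigma^{-j}\Sigma^\infty\Omega^\infty\Sigma^jE$, and likewise for $E'$.
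\end{proof}

\begin{lem}\label{lem:whitehead}
The functor $\Sigma^\infty_{S^1}:\Spc(k)_{\ge2}\to\SH^{S^1}(k)$ is conservative.
\end{lem}
\begin{proof}
Suppose $g$ is not an equivalence. Its fiber is connected with abelian $\upi_1$. Let $M$ be the first non-zero homotopy sheaf of the fiber, say in degree $n$; it is strictly $\A^1$-invariant. By the relative Hurewicz theorem on stalks, the cofiber $C$ of $g$ in sheaves is $n$-connected with $\upi_{n+1}C=M$. Hence there is a non-zero map from $\Sigma^\infty_{S^1}C$ to the $\A^1$-invariant spectrum $\Sigma^{n+1}HM$.
\end{proof}

\section{Stabilization with respect to $\Gm$}\label{sec:stab}
\subsubsection*{Prespectra}
A \emph{prespectrum} is a sequence of pointed motivic spaces $X_q$ with maps $\Gm\wedge X_q\to X_{q+1}$. It is a \emph{$\Gm$-spectrum} if the adjoint maps are equivalences. Limits and connectivity are understood levelwise. As in \cite[\S4]{Hov}, the inclusion of $\Gm$-spectra into prespectra has a left adjoint $S$, given by
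\[
(SX)_q=\colim_j\Omega_\Gm^jX_{q+j}.
\]
It preserves fiber sequences. By Theorem~\ref{thm:morel}(3) it also preserves $n$-connected objects for $n\ge0$.

For a prespectrum $X$ and for $E\in\SH(k)$, put
\[
\sigma X=\colim_q\Gmp{-q}\wedge\Sigma^\infty X_q\in\SH(k),\qquad(\omega E)_q=\Omega^\infty(\Gmp q\wedge E).
\]
Then $\sigma$ is left adjoint to $\omega$, and $\omega$ is conservative on $\SH(k)_{\ge0}$. We define $\sigma$ in the same way on prespectra $E=(E_q)$ formed in $\SH^{S^1}(k)$. For these, $S\Omega^\infty E\simeq\omega\sigma E$.

For a prespectrum $X$, let $t_q$ be the composite $X_q\xrightarrow{\rho}\Gm\wedge X_q\to X_{q+1}$, and let $TX=\colim_qX_q$ along these maps. The functor $T$ preserves finite limits. We call a $\Gm$-spectrum \emph{periodic} if every $t_q$ is an equivalence. A pointed real-\'etale motivic space $Y$ determines a periodic $\Gm$-spectrum $cY$, with all terms $Y$ and structure maps $(\rho^*)^{-1}$.

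\begin{lem}\label{lem:T}
Let $X$ be a connected prespectrum.
\begin{enumerate}
\item $TX$ is real-\'etale, and $\Map(X,cY)\simeq\Map_*(TX,Y)$ for real-\'etale $Y$.
\item If $X$ is a periodic $\Gm$-spectrum, then $X\simeq cTX$.
\item For $E\in\SH(k)_{\ge1}$ we have $cT\omega E\simeq\omega(E[\rho^{-1}])$ under $\omega E$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $X^{[m]}$ agree with $X$ up to level $m$ and have $X^{[m]}_{m+j}=\Gmp j\wedge X_m$. Then $X\simeq\colim_mX^{[m]}$ and $TX^{[m]}\simeq X_m[\rho^{-1}]$. So $TX$ is real-\'etale by Theorem~\ref{thm:abeh}. Since $\rho^*$ is an equivalence on $Y$, the space $\Map(X,cY)$ is the limit of the spaces $\Map_*(X_q,Y)$ along the maps $t_q$. This proves (1), and (2) follows. For (3), the $\Gm$-spectrum $\omega(E[\rho^{-1}])$ is periodic, and $T$ inverts $\omega E\to\omega(E[\rho^{-1}])$. Now apply (2).
\end{proof}

\subsubsection*{Functors of prespectra}
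Let $F$ be a reduced functor from pointed spaces to pointed spaces, or to spectra, that preserves filtered colimits. Applying $F$ sectionwise and sheafifying gives a functor on pointed sheaves, which is computed on stalks by $F$.

There are assembly maps $A\wedge F(B)\to F(A\wedge B)$, natural in $A$, $B$ and $F$. Applied sectionwise, they make the objects $\Lmot F(X_q)$ into a prespectrum $F(X)$. The same holds for functors of several variables. For the functor $(B_1,\dots,B_n)\mapsto B_1\wedge\dots\wedge B_n$, the assembly map is induced by the diagonal $A\to A^{\wedge n}$.

\begin{theorem}\label{thm:nonreal}
If $k$ is nonreal, then $\omega:\SH(k)_{\ge1}\to\Sp_\Gm(k)_{\ge1}$ is an equivalence.
\end{theorem}
\begin{proof}
Let $X,Y\in\Sp_\Gm(k)_{\ge1}$. Ganea's natural fiber sequence $\Sigma\Omega A\wedge\Omega B\to A\vee B\to A\times B$ and Theorem~\ref{thm:morel}(4) give a fiber sequence of prespectra
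\[
W\longrightarrow X\vee Y\longrightarrow X\times Y,\qquad W_q=\Sigma\Omega X_q\wedge\Omega Y_q.
\]
The iterated structure map $\Gmp N\wedge W_q\to W_{q+N}$ factors through $\Delta^{\wedge N}\wedge\id_{W_q}$. Since $W_q$ is a suspension, this map is null for $N$ as in Lemma~\ref{lem:diag}. Hence $SW\simeq*$. As $X\times Y$ is connected, $S(X\vee Y)\to X\times Y$ is an equivalence.

Thus $\Sp_\Gm(k)_{\ge1}$ is semiadditive, and so it is equivalent to its own category of commutative monoids. The latter is the limit, along $\Omega_\Gm$, of the categories of commutative monoids in $\Spc(k)_{\ge1}$. A connected commutative monoid in sheaves is the same as a connected sheaf of spectra. By Theorem~\ref{thm:morel}(2), one is $\A^1$-invariant if and only if the other is. The limit is therefore $\lim\SH^{S^1}(k)_{\ge1}\simeq\SH(k)_{\ge1}$, and the forgetful functor is $\omega$.
\end{proof}

\subsubsection*{The general case}
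\begin{lem}\label{lem:powers}
For a prespectrum $X$ and $n\ge2$, the map $\rho$ acts invertibly on $\sigma(X^{\wedge n})$.
\end{lem}
\begin{proof}
The construction commutes with filtered colimits, so we may assume $X=X^{[m]}$. Then
\[
\sigma(X^{\wedge n})\simeq\colim_j\Gmp{-(m+j)}\wedge\Gmp{nj}\wedge\Sigma^\infty X_m^{\wedge n}.
\]
Up to permutations of factors, each transition map is the smash product of an identity with the diagonal $\Gm\to\Gmp n$. By Lemma~\ref{lem:diag}, it is multiplication by $\rho^{n-1}$ composed with equivalences. On bigraded homotopy sheaves the equivalences commute with $\rho$. So $\rho$ acts bijectively on the colimit.
\end{proof}

\begin{proposition}\label{prop:square}
For $X\in\Sp_\Gm(k)_{\ge2}$ the following square is cartesian:
\[
\begin{CD}
X @>>> \omega\sigma X\\
@VVV @VVV\\
cTX @>>> cT\omega\sigma X.
\end{CD}
\]
\end{proposition}
\begin{proof}
We use the Goodwillie tower $\id\to P_n$ of the identity functor of pointed spaces \cite{Goo,Joh}. Here $P_1=\Omega^\infty\Sigma^\infty$, and the fiber of $P_n\to P_{n-1}$ is $\Omega^\infty D_n$, where
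\[
D_n(A)=(\partial_n\wedge A^{\wedge n})_{h\Sigma_n}
\]
for a spectrum $\partial_n$ with $\Sigma_n$-action. If $A$ is simply connected, then $D_n(A)$ and the fiber of $A\to P_nA$ are $n$-connected.

Let $N$ and $N_n$ be the fibers of $\id\to P_1$ and $P_n\to P_1$. There are fiber sequences
\[
N\to\id\to P_1,\qquad\Omega^\infty D_n\to N_n\to N_{n-1},
\]
and $N\to N_n$ has the same fiber as $\id\to P_n$. All these functors preserve simply connected spaces. Evaluate them on $X$ and apply $S$. By Theorem~\ref{thm:morel}(1,4) and Lemma~\ref{lem:loops}, we obtain fiber sequences of simply connected $\Gm$-spectra
\[
SN(X)\to X\to\omega\sigma X,\qquad\omega\sigma D_n(X)\to SN_n(X)\to SN_{n-1}(X).
\]
Moreover, the fiber of $SN(X)\to SN_n(X)$ is $n$-connected.

The spectrum $\partial_n$ lies in the localizing subcategory generated by $\Sigma^\infty(\Sigma_n)_+$. Hence $\sigma D_n(X)$ lies in the localizing subcategory generated by $\sigma(X^{\wedge n})$. By Lemma~\ref{lem:powers}, $\omega\sigma D_n(X)$ is periodic for $n\ge2$. Since $N_1=*$, induction and the five lemma show that each $SN_n(X)$ is periodic. Letting $n$ grow, we find that $SN(X)$ is periodic.

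As $T$ preserves fiber sequences, the map between the horizontal fibers of the square is $SN(X)\to cTSN(X)$. This is an equivalence by Lemma~\ref{lem:T}(2). Since $\omega\sigma X$ is connected, the square is cartesian.
\end{proof}

By Theorem~\ref{thm:abeh}(4) and Lemma~\ref{lem:T}(2), the restriction of $\omega$ to $\Sp(Rk)_{\ge2}\subset\SH(k)_{\ge2}$ is $c\,\Omega^\infty$. Passing to left adjoints gives the commutative square in the next statement.

\begin{theorem}\label{thm:stab}
The following square of $\infty$-categories is cartesian:
\[
\begin{CD}
\Sp_\Gm(k)_{\ge2} @>{\sigma}>> \SH(k)_{\ge2}\\
@V{T}VV @VV{[\rho^{-1}]}V\\
\Shv(Rk)_{\ge2} @>{\Sigma^\infty}>> \Sp(Rk)_{\ge2}.
\end{CD}
\]
\end{theorem}
\begin{proof}
An object of the fiber product is a pair $(E,Y)$ with an equivalence $\Sigma^\infty Y\simeq E[\rho^{-1}]$. Put
\[
U(E,Y)=\omega E\times_{\omega(E[\rho^{-1}])}cY.
\]
By the Freudenthal theorem on stalks, the fiber of $Y\to\Omega^\infty\Sigma^\infty Y$ is simply connected. Hence so is $U(E,Y)$, and $U$ is right adjoint to $(\sigma,T)$. The unit of this adjunction is an equivalence, by Proposition~\ref{prop:square} and Lemma~\ref{lem:T}(3). By the triangle identities it remains to show that $U$ is conservative.

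The functor $T$ preserves pullbacks and inverts $\omega E\to\omega(E[\rho^{-1}])$, so $TU(E,Y)\simeq Y$. The fiber of $U(E,Y)\to cY$ is $\omega\Gamma E$, where $\Gamma E\in\SH(k)_{\ge1}$ is the fiber of $E\to E[\rho^{-1}]$. A morphism inverted by $U$ therefore induces equivalences on $Y$, on $E[\rho^{-1}]\simeq\Sigma^\infty Y$ and on $\Gamma E$. So it induces an equivalence on $E$ as well.
\end{proof}

Applying Proposition~\ref{prop:square} to the free $\Gm$-spectrum on a space gives the following.

\begin{cor}\label{cor:Q}
For $X\in\Spc(k)_{\ge2}$ there is a natural equivalence
\[
\colim_q\Omega_\Gm^q(\Gmp q\wedge X)\simeq\Omega^\infty_{\P^1}\Sigma^\infty_{\P^1}X\times_{\Omega^\infty\Sigma^\infty\Lret X}\Lret X.
\]
\end{cor}

\begin{ex}
Suppose $k$ has exactly one ordering, and let $n\ge2$. Real realization $r:\pi_*(\mathbf 1_k)\to\pi^s_*$ is a split surjection, so
\[
\colim_q\,[S^m\wedge\Gmp q,S^n\wedge\Gmp q]_*\cong\pi_m(S^n)\oplus\ker\big(r:\pi_{m-n}(\mathbf 1_k)\to\pi^s_{m-n}\big).
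\]
In other words, the classical stable stem inside the motivic one is replaced by the unstable group.
\end{ex}

\section{Descent away from two}\label{sec:descent}
In this section $k$ has characteristic $0$. Put $k'=k[t]/(t^2+1)$, let $f:\Spec k'\to\Spec k$ be the structure map, and put $\Res=f_*f^*$. A finite algebra over a henselian local ring is a product of henselian local rings. Hence $\Res$ commutes with homotopy sheaves.

For $X\in\Spc(k)_{\ge2}$, let $X[1/2]$ be its stalkwise localization (compare \cite{AFH}). It has homotopy sheaves $\upi_n(X)[1/2]$, so it is a motivic space. Checking on stalks gives $\Sigma^\infty_{S^1}(X[1/2])\simeq(\Sigma^\infty_{S^1}X)[1/2]$ and $\Res(X[1/2])\simeq(\Res X)[1/2]$. We call $Y\in\Spc(k)_{\ge2}$ \emph{odd} if $Y\simeq Y[1/2]$.

\subsubsection*{Birational contractibility}
\begin{defn}\label{def:bir}
The \emph{birational equivalences} form the strongly saturated class in $\Spc(k)$ generated by the dense open immersions of smooth schemes. A motivic space $X$ is \emph{birationally contractible} if $X\to*$ is a birational equivalence.
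\end{defn}

A smooth rational variety shares a dense open subset with an affine space, so it is birationally contractible. If $G$ is split reductive, then every $G^{\times n}$ is rational. So $BG=|G^{\times\bullet}|\in\Spc(k)$ is birationally contractible too.

\begin{lem}\label{lem:bir}\leavevmode
\begin{enumerate}
\item If $X$ is pointed and birationally contractible, then $\Sigma^\infty_{S^1}X$ lies in the localizing subcategory of $\SH^{S^1}(k)$ generated by the objects $\Gm\wedge V_+$, for $V\in\Sm_k$.
\item If $X$ is birationally contractible, then so is $\Res X$.
\item For any $X\in\Spc(\R)$, the space $\Lret\Res X$ is $C_2$-equivariantly equivalent to the complex realization of $X$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The maps whose stable cofiber lies in this subcategory form a strongly saturated class. It contains the dense open immersions. To see this, stratify the complement by smooth schemes with trivial normal bundles and use homotopy purity \cite[\S3 Theorem 2.23]{MV}.

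(2) The functor $f^*$ preserves colimits and dense open immersions, so it suffices to treat $f_*$. We present motivic spaces by product-preserving presheaves on smooth quasi-projective schemes. On these, $f_*$ preserves sifted colimits and is given on schemes by Weil restriction. It also preserves motivic equivalences \cite[Proposition 2.11]{BHoy}.

By \cite[Lemma 2.10]{BHoy}, the birational equivalences are generated under sifted colimits and two-out-of-three by the maps $g\amalg\id_V$, where $V$ is a scheme and $g$ is a motivic equivalence or a dense open immersion. Such a map is again of one of these two kinds. Weil restriction along $f$ preserves dense open immersions, since geometrically it is a product. Hence $f_*$ preserves birational equivalences.

(3) On the same presheaf category, both functors preserve sifted colimits and invert motivic equivalences. On a quasi-projective scheme $V$, both give $V(\C)$ with complex conjugation.
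\end{proof}

\subsubsection*{Collapsing $k'$}
Let $\mathscr E$ be the image of $\Spec k'\to*$ in sheaves, and let $\tE$ be the cofiber of $\mathscr E_+\to S^0$. The stalk of $\tE$ at a henselian local ring is $*$ if $-1$ is a square in it, and $S^0$ otherwise. Define
\[
\Theta X=\Lmot(\tE\wedge X).
\]
On each stalk, $\tE\wedge(-)$ is either the identity or the constant functor $*$. By Theorem~\ref{thm:morel}, $\Theta$ therefore preserves finite products and $n$-connected objects. It also preserves fiber sequences with connected total space and simply connected base. Since $\Lret\mathscr E=\emptyset$, the functor $\Lret$ inverts the natural map $X\to\Theta X$.

\begin{proposition}\label{prop:theta}
If $X\in\Spc(k)_{\ge2}$ is birationally contractible and $Y=X[1/2]$, then $\Theta Y\simeq\Lret Y$.
\end{proposition}
\begin{proof}
Collapsing onto the closed subscheme $\{t^2+1=0\}\subset\P^1$ and then projecting gives maps
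\[
\P^1\longrightarrow\P^1\wedge(\Spec k')_+\longrightarrow\P^1,
\]
which are defined over $\Q$. The composite has degree $2$ on complex points and degree $0$ on real points. Its class in $GW(\Q)$ thus has the same rank and signature as $h$. By Pfister's local-global principle, it equals $h$ after inverting $2$.

Now $\tE\wedge(\Spec k')_+\simeq*$, so $h$ is null on $\tE\wedge\Gm[1/2]\in\SH^{S^1}(k)$, and hence on $\tE\wedge\Gmp2[1/2]$. By Theorem~\ref{thm:morel}(5), both composites of $\rho\wedge\id:\Gm\to\Gmp2$ and $\eta:\Gmp2\to\Gm$ equal $h-2$. It follows that
\[
\rho\wedge\id:\tE\wedge E[1/2]\longrightarrow\Gm\wedge\tE\wedge E[1/2]
\]
is an equivalence for $E=\Gm$, and therefore for $E=\Gm\wedge V_+$. By Lemma~\ref{lem:bir}(1), it is an equivalence for $E=\Sigma^\infty_{S^1}X$.

Lemma~\ref{lem:whitehead} now shows that $\rho:\Theta Y\to\Gm\wedge\Theta Y$ is an equivalence. By Theorem~\ref{thm:abeh}(2), we get $\Theta Y\simeq(\Theta Y)[\rho^{-1}]\simeq\Lret\Theta Y\simeq\Lret Y$.
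\end{proof}

\begin{lem}\label{lem:fixed}
Let $Z$ be an odd space with a pointed action of $C_2$. Then $Z^{hC_2}$ and $\Theta Z$ are odd, $\upi_n(Z^{hC_2})=(\upi_nZ)^{C_2}$, and $\Theta(Z^{hC_2})\to(\Theta Z)^{hC_2}$ is an equivalence.
\end{lem}
\begin{proof}
First let $Z=K(M,n)$. A pointed action on $Z$ is an action on $M$, so $M=M^+\oplus M^-$ splits into eigensheaves, and $Z^{hC_2}\simeq K(M^+,n)$. Since $\Theta$ preserves products, $\Theta K(M^\pm,n)$ is a commutative group object. On it, multiplication by $2$ is invertible and the generator of $C_2$ acts by $\pm1$. Hence $\Theta Z$ is odd and
\begin{equation}\label{eq:inv}
\upi_*(Z^{hC_2})\cong(\upi_*Z)^{C_2},\qquad\upi_*\Theta(Z^{hC_2})\cong(\upi_*\Theta Z)^{C_2}.
\end{equation}

The Postnikov fiber sequences $Z_{\le n}\to Z_{\le n-1}\to K(\upi_nZ,n+1)$ are natural, hence equivariant. They are preserved by $(-)^{hC_2}$ and by $\Theta$. Taking invariants is exact on $\Z[1/2]$-modules. So induction proves \eqref{eq:inv}, and the oddness of $\Theta Z$, for truncated $Z$.

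In general, $Z^{hC_2}$ is the limit of the Postnikov tower $(Z_{\le n})^{hC_2}$. This gives the first isomorphism in \eqref{eq:inv}. For any simply connected $B$, the fiber of $\Theta B\to\Theta(B_{\le n})$ is $n$-connected. This gives the second isomorphism and the oddness of $\Theta Z$. The last assertion follows by applying the first isomorphism to $\Theta Z$.
\end{proof}

\begin{theorem}\label{thm:fracture}
Let $X\in\Spc(k)_{\ge2}$ be birationally contractible and put $Y=X[1/2]$. Then the square in Theorem~\ref{thm:intro}(2) is cartesian.
\end{theorem}
\begin{proof}
Put $Y^+=(\Res Y)^{hC_2}$, and let $F$ be the fiber of $Y\to Y^+$. By Lemma~\ref{lem:fixed}, $Y^+$ is simply connected with $\upi_nY^+=(\Res\upi_nY)^{C_2}$. At a stalk where $-1$ is a square, $\Res\upi_nY$ is the sum of two copies of $\upi_nY$, interchanged by $C_2$. So $F$ is contractible at every such stalk. Hence $F\simeq\tE\wedge F$ as sheaves, and $F\simeq\Theta F$.

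On the other hand, $\Theta F$ is the fiber of $\Theta Y\to\Theta Y^+$. Since $Y^+$ is connected, we obtain
\[
Y\simeq Y^+\times_{\Theta Y^+}\Theta Y.
\]
Proposition~\ref{prop:theta} gives $\Theta Y\simeq\Lret Y$. By Lemma~\ref{lem:bir}(2) it also applies to $\Res X$. Together with Lemma~\ref{lem:fixed}, this gives
\[
\Theta Y^+\simeq(\Theta\Res Y)^{hC_2}\simeq(\Lret\Res Y)^{hC_2}.\qedhere
\]
\end{proof}

We write $X(\R)$ and $X(\C)$ for the realizations of a motivic space $X$. Mapping into the square and using Lemma~\ref{lem:bir}(3) gives a local-global principle.

\begin{cor}
Let $k=\R$ and let $Y$ be as in Theorem~\ref{thm:fracture}. For every $V\in\Spc(\R)$,
\[
\Map(V,Y)\simeq\Map(V_\C,Y_\C)^{hC_2}\times_{\Map(V(\R),\,Y(\C)^{hC_2})}\Map(V(\R),Y(\R)).
\]
\end{cor}

\begin{rem}\label{rem:bir}
Let $k=\R$. Let $M$ be the sheaf whose value on a connected smooth scheme $V$ is $\Z[1/2]$ if $V$ is geometrically connected, and $0$ otherwise. It is birational, hence strictly $\A^1$-invariant. The space $Y=K(M,2)$ has $\Res Y\simeq*$. But $Y$ is not real-\'etale, since $M$ is non-zero on the anisotropic conic. So Theorem~\ref{thm:fracture} fails without birational contractibility.
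\end{rem}

\section{Unstable $\eta$-periodic homotopy}\label{sec:eta}
For a strictly $\A^1$-invariant sheaf $M$ and $q\ge1$, precomposition with $\eta$ gives a map $M_{-q}\to M_{-q-1}$. Put $M[\eta^{-1}]=\colim_qM_{-q}$. This is an exact functor of $M$.

\subsection{A Bousfield--Kuhn functor}
\begin{theorem}\label{thm:BK}
If $k$ is nonreal, there is a functor $\Phi:\Spc(k)_{\ge2}\to\SH(k)[\eta^{-1}]$ with natural identifications
\[
\upi_n\Omega^\infty\Phi X\cong(\upi_nX)[\eta^{-1}]\quad(n\ge2),\qquad\Phi\Omega^\infty E\simeq E[\eta^{-1}]\quad(E\in\SH(k)_{\ge2}).
\]
If $k$ is formally real, no functor has the second property.
\end{theorem}
\begin{proof}
Let $k$ be nonreal. The space $Z=\Omega_\Gm\Omega X$ is connected, and the Hopf map $\Sigma\Gmp2\to\Sigma\Gm$ induces a map $Z\to\Omega_\Gm Z$. This defines a prespectrum with all terms equal to $Z$, which we again denote by $Z$. Put $\Phi X=\P^1\wedge\sigma Z$. By Theorem~\ref{thm:nonreal} we have $\omega\sigma Z\simeq SZ$, which gives the formula for the homotopy sheaves.

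By Theorem~\ref{thm:morel}(5) and the relation $\epsilon\eta=\eta$, precomposition with $\eta$ on $(\upi_nX)_{-q}$ does not depend on which factors $\Gm$ are used. So $\eta$ acts on the colimit as the shift, which is invertible. Hence $\Phi X$ is $\eta$-periodic.

Now let $X=\Omega^\infty E$ and put $E'=(\P^1)^{\wedge-1}\wedge E$. Then $Z=\Omega^\infty E'$, and its structure map is $\Omega^\infty$ of multiplication by $\eta$. Let $Z^{(m)}$ be the prespectrum that agrees with $Z$ up to level $m$ and has $Z^{(m)}_{m+j}=\Omega^\infty(\Gmp j\wedge E')$. Multiplication by $\eta$ gives maps $Z^{(m)}\to Z^{(m+1)}$, with colimit $Z$. Since $SZ^{(m)}\simeq\omega(\Gmp{-m}\wedge E')$, we get $SZ\simeq\omega(E'[\eta^{-1}])$, naturally in $E$. Theorem~\ref{thm:nonreal} then gives $\Phi\Omega^\infty E\simeq E[\eta^{-1}]$.

Finally, let $k$ be formally real. The Steenrod operation $P^2:\Sigma^2H\mathbb F_3\to\Sigma^{10}H\mathbb F_3$ is non-zero, but $\Omega^\infty P^2$ is null by instability. As $Rk\ne\emptyset$, the same is true of the associated map of constant sheaves in $\Sp(Rk)\simeq\SH(k)[\rho^{-1}]$. In that category $h=0$, so $\eta\rho=-2$. The source and target are therefore $\eta$-periodic. A functor $\Phi$ with the second property would send the null map $\Omega^\infty P^2$ to $P^2$, which is impossible.
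\end{proof}

\begin{cor}
If $k$ is nonreal and $E\in\SH(k)_{\ge2}$, then the counit $\Sigma^\infty\Omega^\infty E\to E$ has a natural section after inverting $\eta$. Two $\eta$-periodic objects of $\SH(k)_{\ge2}$ with equivalent pointed zeroth spaces are equivalent.
\end{cor}
\begin{proof}
For the first claim, apply $\Phi$ to the retraction $\Omega^\infty E\to\Omega^\infty\Sigma^\infty\Omega^\infty E\to\Omega^\infty E$. For the second, apply $\Phi$ to the given equivalence.
\end{proof}

\subsection{A topological formula away from two}
Let $k$ be $\Q$ or $\R$. Then $Rk$ is a point and $\Lret$ is real realization; for $\Q$ this follows by base change to $\R$. For $X\in\Spc(k)_{\ge2}$ define the ordinary space
\[
\mathscr F(X)=\mathrm{fib}\big(X(\R)[1/2]\longrightarrow X(\C)[1/2]^{hC_2}\big).
\]

\begin{theorem}\label{thm:eta}
Suppose $X$ is birationally contractible. For every field extension $K/k$ and every $n\ge2$ there is a natural isomorphism
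\[
(\upi_nX)[\tfrac12,\eta^{-1}](K)\cong W(K)\otimes\pi_n\mathscr F(X).
\]
\end{theorem}
\begin{proof}
Let $F\to Y\to Y^+$ be as in the proof of Theorem~\ref{thm:fracture}. Realization preserves simply connected objects and commutes with $\Sigma^\infty_{S^1}$ and with colimits. So $Y(\R)\simeq X(\R)[1/2]$ and $Y(\C)\simeq X(\C)[1/2]$. By Theorem~\ref{thm:fracture} and Lemma~\ref{lem:bir}(3), $F$ is the real-\'etale motivic space corresponding to $\mathscr F(X)$.

The sheaves $\upi_nY^+$ are summands of $f_*f^*\upi_nY$. Over $k'$ we have $2\eta=h\eta=0$, so $(\upi_nY^+)[\eta^{-1}]=0$. The long exact sequence gives $(\upi_nY)[\eta^{-1}]\cong(\upi_nF)[\eta^{-1}]$.

On the contractions of $\upi_nF$, the map $\rho^*$ is invertible. The map $(\eta\rho)^*$ is multiplication by the real degree of $\eta\rho$, which is $-2$. Hence $(\upi_nF)[\eta^{-1}]\cong\upi_nF$.

The sections of $\upi_nF$ over $K$ are the locally constant functions $RK\to\pi_n\mathscr F(X)$. The total signature identifies $W(K)[1/2]$ with the ring of locally constant functions $RK\to\Z[1/2]$, and the result follows.
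\end{proof}

\subsubsection*{Split groups}
Let $G$ be a split, simply connected, semisimple group over $\Q$. It is $\A^1$-connected, so $BG\in\Spc(\Q)_{\ge2}$. Let $G_c\subset G(\C)$ be a maximal compact subgroup stable under complex conjugation. Then $H=G_c\cap G(\R)$ is maximal compact in $G(\R)$.

\begin{cor}
Let $K$ be a field of characteristic $0$, and let $n\ge2$.
\begin{enumerate}
\item If the Weyl group of $G$ contains $-1$, then
\[
(\upi_nBG)[\tfrac12,\eta^{-1}](K)\cong W(K)[\tfrac12]\otimes\pi_n(G_c/H).
\]
This covers the types $A_1$, $B_r$, $C_r$, $D_{2r}$, $G_2$, $F_4$, $E_7$ and $E_8$.
\item For $G=\mathrm{SL}_{2r+1}$ we have $(\upi_nBG)[\tfrac12,\eta^{-1}]=0$. Moreover, $(\upi_nBG)(K)[\tfrac12]$ is the group of $C_2$-invariants in $(\upi_nBG)(K[t]/(t^2+1))[\tfrac12]$.
\end{enumerate}
\end{cor}
\begin{proof}
The space $\mathscr F(BG)$ is the fiber of $BH[1/2]\to BG_c[1/2]^{hC_2}$. Here $C_2$ acts through the Chevalley involution $\theta$ of $G_c$.

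(1) In this case $\theta$ is inner, so it acts trivially on $\pi_*BG_c$. Hence $BG_c[1/2]^{hC_2}\simeq BG_c[1/2]$, and $\mathscr F(BG)\simeq(G_c/H)[1/2]$. Now apply Theorem~\ref{thm:eta}.

(2) By Harris \cite{Har}, $\pi_*\mathrm{SO}(2r+1)[1/2]$ maps isomorphically onto the $\theta$-invariants of $\pi_*\mathrm{SU}(2r+1)[1/2]$. So $\mathscr F(BG)\simeq*$. The two claims follow from Theorems~\ref{thm:eta} and~\ref{thm:fracture}, together with Lemma~\ref{lem:fixed}.
\end{proof}

\begin{ex}
For $G=\mathrm{SL}_2$ the symmetric space is $S^2$. The group $\pi_2S^2$ accounts for the Witt-theoretic part of $\upi_2B\mathrm{SL}_2=\underline K_2^{MW}$. The group $\pi_3S^2$ accounts for the Witt-theoretic part of $\upi_3B\mathrm{SL}_2$, a sheaf described by Asok--Fasel \cite{AF}. In higher degrees the corollary produces exactly the odd torsion in the homotopy groups of $S^2$.
\end{ex}

\end{document}
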